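\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\gev}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uT}{\underline{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\BUC}{BUC}

\title{Global Solutions of the Multi-dimensional\\ Case II Diffusion Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Astarita--Sarti model of case II diffusion is a one phase Free Boundary Problem in which
the phase is initially absent and the speed of the front equals the concentration on it. In
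more than one space dimension, solutions have been known only for short times or near planar
fronts. Here a global weak solution is constructed in every dimension and for every positive,
bounded and uniformly continuous reservoir concentration, with no restriction on the geometry
of the front. For the planar quasi-stationary model, which is Hele-Shaw flow with kinetic
undercooling, an isodiametric inequality shows that the phase does not collapse at any scale.
This gives a global solution with a sharp interface on which the kinetic law holds almost
everywhere. Every weak solution of the evolutionary problem stays within an explicit distance of
the solution of the classical Stefan problem. It follows that the front eventually obeys a
Fickian square root law, and that it may cease to be a graph in finite time.
\end{abstract}

\section{Introduction}
Some solvents enter a glassy polymer behind a sharp front which at first advances linearly in
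time. This is known as case II diffusion \cite{AGL}. Astarita and Sarti \cite{AS} described it by
a one phase Free Boundary Problem, and a multi-dimensional version was proposed in \cite{GP}.
The one dimensional problem has global solutions, whose front passes from linear to Fickian
$\sqrt t$ growth \cite{FMP,CE}. In higher dimensions Guidotti proved local well-posedness, first
for the planar quasi-stationary model \cite{G02} and then for the full problem with data in
$\BUC^{4+\alpha}$ \cite{G06}. Webster and Guidotti \cite{WG1,WG2} obtained the local stability
of planar fronts under two dimensional perturbations. Classical solutions with a non-empty
initial phase were studied in \cite{FH,YL}. These multi-dimensional results concern smooth
fronts, and hold for short times or near planar solutions. They leave open whether a solution
exists for all times when the data are large, and whether the transition to Fickian behavior
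then takes place. Smooth graphs are too narrow a class for these questions. Corners are observed
numerically in closely related flows \cite{DM}, and it is proved below that the graph property
can be lost.

Let $n\ge1$ and $d=n+1$. The polymer fills the half space
$\Pi=\bbr^n\times(0,\infty)\ni z=(x,y)$, whose boundary is $\Gamma_0$. The swollen phase
$\Omega_t\subset\Pi$, its free boundary $\Gamma_t$ and the concentration $u$ satisfy
\begin{alignat}{2}
 \gev u_t-\Delta u&=0&&\text{in }\Omega_t,\label{f1}\\
 u&=g&&\text{on }\Gamma_0,\label{f2}\\
 -\partial_\nu u&=(1+\gev u)V\qquad&&\text{on }\Gamma_t,\label{f3}\\
 V&=u&&\text{on }\Gamma_t,\label{f4}\\
 \Gamma_t|_{t=0}&=\Gamma_0.\label{f5}
\end{alignat}
Here $\nu$ is the outer normal, $V$ is the normal speed and $\gev\ge0$. For $\gev>0$ this is the
system solved locally in \cite{G06}. For $\gev=0$ it is Hele-Shaw flow with kinetic undercooling.
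Throughout the paper it is only assumed that
\[
 g\in\BUC(\bbr^n),\qquad 0<g\le M .
\]

The closest global result is due to Cardaliaguet, Ley and Monteillet \cite{CLM}, who couple an
eikonal equation to a heat equation with a source on the front. There the heat equation holds in
the whole space and the speed is bounded below by assumption. The speed is then continuous, and
the front has an interior cone property. In \eqref{f1}--\eqref{f5} diffusion is confined to the
unknown phase. Two parts of the front can therefore collide while carrying different
concentrations. No a priori lower bound on the speed is available, and no bound on the perimeter
of the phase.

The main results are as follows.
\begin{itemize}
\item For $\gev>0$, every $n$ and every $g$, there is a global weak solution
(Theorem \ref{main1}). The kinetic law \eqref{f4} holds as two inequalities: $V\ge u$ in an
integrated sense and $V\le u$ in the viscosity sense. Weak solutions are classical wherever they
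are regular.
\item For $\gev=0$, $n=1$ and every $g$, there is a global solution whose front has measure zero
and satisfies $V=u$ almost everywhere (Theorem \ref{main2}).
\item For $\gev>0$ and periodic $g$, the front of every weak solution lies at
$y=\alpha\sqrt t+O(t^{1/4})$, in the sense of Theorem \ref{fick}. The constant $\alpha$ depends
only on $\gev$ and the mean of $g$.
\item There are smooth $g$ for which the front does not remain a graph (Theorem \ref{graph}).
The solution of \cite{G06} is therefore not global in its class.
\end{itemize}
Uniqueness is not proved. Remark \ref{open} lists what else remains open.

The solutions are limits of a lattice system in which the front is advanced by the fast marching
rule \cite{Ts,Se,CFFM}. The rule is coupled to diffusion in such a way that mass is conserved
exactly. To pass to the limit in \eqref{f4} one must exclude thin channels which carry a high
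concentration ahead of the front. For $\gev>0$ this is done with the absorption in \eqref{f3},
which takes the place of boundary regularity. The underlying observation goes back to Maz'ya
\cite{Ma} and was applied to Robin problems on arbitrary domains by Daners \cite{Da}. For the
planar quasi-stationary problem a scale invariant estimate is obtained: a part of the phase which
is fed through openings of total length $P$ has diameter at most $CP$. Its proof adapts the
growing ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}.

The notions of solution are given in the next section. Sections 3 and 4 contain the estimates for
the lattice system. The existence theorems are proved in Section 5, and large times are treated in
Section 6.

\section{Preliminaries and Setting}
Let $Q=\Pi\times(0,\infty)$. If a smooth front reaches $z$ at time $T(z)$, then $V=1/|\nabla T|$,
and \eqref{f4} is the Hamilton--Jacobi equation
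\begin{equation}\label{eik}
 u\bigl(z,T(z)\bigr)\,|\nabla T(z)|=1 .
\end{equation}
Extend $u$ by zero and let $\chi$ be the indicator function of the phase. The Duvaut transform
\cite{Du}, $w(z,t)=\int_0^tu(z,s)\,ds$, satisfies
\begin{equation}\label{gradw}
 \nabla w=\int_0^t\chi\nabla u\,ds-\chi\,u(\cdot,T)\nabla T .
\end{equation}
This identity allows \eqref{eik} to be expressed without traces.

Let now $u$ and $\chi$ be measurable on $Q$, with $0\le u\le M$, $0\le\chi\le1$ and $\chi$
non-decreasing in $t$. Define $w$ as above and set
\[
 \Omega=\{w>0\}\cap Q,\qquad \Omega_t=\{z\in\Pi: w(z,t)>0\},\qquad T(z)=\inf\{t:z\in\Omega_t\}.
\]
Let $T_*$ be the lower semicontinuous envelope of $T$. Let $u^*(z,t)$ be the limit, as $r\to0$,
of the essential supremum of $u$ over the ball of radius $r$ about $(z,t)$. Consider the following
conditions.
\begin{itemize}
\item[(W1)] $w$ is continuous on $\overline Q$ and $w=tg$ on $\Gamma_0$. One has $\chi=1$ a.e.\ in
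$\Omega$ and $\chi=0$ a.e.\ outside $\overline\Omega$. The gradient of $u$ in $\Omega$, extended
by zero, is a function $j\in L^2_{loc}(\Pi\times[0,\infty))$.
\item[(W2)] $\chi+\gev u=\dv J$ in $\mathcal D'(Q)$, where $J=\int_0^tj\,ds$.
\item[(W3)] The vector field $F=J-\nabla w$ satisfies $|F|\le\chi$ a.e.
\item[(W4)] If $\varphi\in C^1$ and $T_*-\varphi$ has a finite local minimum at $z\in\Pi$, then
$u^*(z,T_*(z))\,|\nabla\varphi(z)|\ge1$.
\end{itemize}

\begin{defn}
The pair $(u,\chi)$ is a \emph{weak solution} of \eqref{f1}--\eqref{f5} if (W1)--(W4) hold. It is
a \emph{sharp solution} if (W1) and (W2) hold, $\chi=\one_\Omega$ and $|F|=\chi$ a.e.
\end{defn}

\begin{rem}\label{consist}
Condition (W2) is the time integral of the mass balance
$\partial_t(\chi(1+\gev u))=\dv(\chi\nabla u)$, and it contains the initial condition. It gives
\eqref{f1} in $\Omega$. Suppose that near a point of the front $T$ is $C^1$ with $\nabla T\ne0$,
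and that $u$ is $C^1$ up to the front. Then (W2) gives \eqref{f3}. By \eqref{gradw}, (W3) means
$u|\nabla T|\le1$, while (W4) means $u|\nabla T|\ge1$. Thus weak and sharp solutions are classical
near such a point. The same computation shows that classical solutions, those of \cite{G06} among
them, are both weak and sharp on their interval of existence.
\end{rem}

Three standard facts will be used.
\begin{itemize}
\item[(A)] Stampacchia's lemma \cite[Ch.~II, App.~B]{KS}. Let $\phi\ge0$ be non-increasing, with
$\phi(l)\le C(l-k)^{-p}\phi(k)^\beta$ for $l>k\ge0$, where $p>0$ and $\beta>1$. Then $\phi(k)=0$
for $k\ge C'\phi(0)^{(\beta-1)/p}$.
\item[(B)] Planar lattice potential theory \cite[Ch.~4 and 6]{LL}. The five point Laplacian on
$h\bbz^2$ has a fundamental solution whose difference quotients are bounded by $C/(|z|+h)$. A
non-negative function which is discrete harmonic on a square of radius $2\rho\ge2h$ satisfies
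Harnack's inequality on the concentric square of radius $\rho$, with an absolute constant.
\item[(C)] The maximum principle. Let $\gev>0$ and let $v$ be bounded and continuous on
$\overline\Pi\times[0,t_1]$, with $v\le0$ on the parabolic boundary. If $\gev v_t-\Delta v\le0$ in
distributions on the open set $\{v>0\}$, then $v\le0$. The same holds on other spatial domains.
\end{itemize}

\section{Elliptic and Parabolic Estimates}
\subsection{The Lattice System}
The \emph{nodes} are the points of $h\bbz^d\cap\overline\Pi$, and an \emph{edge} joins $z$ to
$z+he_k$. Lattice functions are identified with functions which are constant on the cells
$z+[0,h)^d$. Let $D_kf(z)=(f(z+he_k)-f(z))/h$, let $\dv_h$ be the negative adjoint of $D$, and let
$\Delta_h=\dv_hD$. On the nodes of $\Gamma_0$, $u$ equals $g$ in a cube centered at the origin
whose side tends to infinity as $h\to0$, and is extended periodically. All unknowns have the same
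period. In Sections 3 and 4 the index $h$ is omitted from the unknowns, and constants never depend
on $h$.

Each node has a wetting time $T(z)\in[0,\infty]$, with $T=0$ on $\Gamma_0$. At time $t$ a node is
\emph{wet} if $T(z)\le t$ and \emph{dry} otherwise. A dry node with a wet neighbor is a
\emph{front} node. Wet nodes and front nodes are called \emph{active}. An edge \emph{conducts} if
at least one of its ends is wet. Let $c_k(z,t)$ be $1$ if the edge from $z$ to $z+he_k$ conducts
and $0$ otherwise, and set $j_k=c_kD_ku$. For $z\notin\Gamma_0$ and $t\le T(z)$ let
\begin{equation}\label{fmm}
 \tau_k(z)=\min_\pm T(z\pm he_k),\qquad
 a_k(z,t)=\int_{\min(t,\tau_k)}^tu(z,s)\,ds,\qquad \theta(z,t)=\frac{|a(z,t)|}{h}.
\end{equation}
The time $T(z)$ is the first time at which $\theta=1$, and $\theta=1$ on wet nodes. Off $\Gamma_0$
the concentration solves
\begin{equation}\label{lat}
 \gev\,\partial_tu+\partial_t\theta=\dv_hj .
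\end{equation}
If $\gev>0$ it starts from $u=0$. If $\gev=0$ it is set to zero at the nodes which are not active.

\begin{lem}\label{exist}
The lattice system has a global solution with $0\le u\le M$, and $u=0$ at the nodes which are not
active. If $\one_{fr}$ is the indicator function of the front nodes, then
\begin{equation}\label{robin}
 \one_{fr}\,u\le h\,\partial_t\theta\le\sqrt d\,\one_{fr}\,u .
\end{equation}
Every $z\notin\Gamma_0$ with $T(z)<\infty$ has a neighbor $z'$ with $T(z')<T(z)$ and
\begin{equation}\label{pred}
 \int_{T(z')}^{T(z)}u(z,s)\,ds\ge h/\sqrt d .
\end{equation}
In particular $T(z)\ge y/(\sqrt d\,M)$.
\end{lem}
\begin{proof}
Between consecutive wetting times the status of each node is fixed, and so is the set
$\mathcal K(z)$ of indices with $\tau_k(z)\le t$. At a front node all $a_k$ with $k\in\mathcal K$
increase by the same amount $b$, where $\partial_tb=u$. Hence $h\partial_t\theta=\kappa u$ with
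$\kappa=\sum_{\mathcal K}a_k/|a|\in[1,\sqrt d]$. The factor $\kappa$ is a smooth function of
$b\ge0$. It is constant if $a$ vanishes at the start of the interval.

For $\gev>0$ this gives a finite system of ODEs for $(u,b)$. For $\gev=0$ the values of $u$ at the
active nodes solve a linear system. It is uniquely solvable because every active node is joined to
$\Gamma_0$ by conducting edges, and an ODE for $b$ remains. In both cases the maximum principle
gives $0\le u\le M$. At time $T(z)$ some $a_k$ is at least $h/\sqrt d$. This gives \eqref{pred} and
the lower bound on $T$. Only finitely many wetting times therefore occur in a bounded interval.
\end{proof}

On the lattice set $w=\int_0^t\one_{wet}\,u\,ds$ and $J=\int_0^tj\,ds$. By \eqref{robin},
\begin{equation}\label{wu}
 0\le\int_0^tu\,ds-w\le h .
\end{equation}
The next lemma is the exact counterpart of \eqref{gradw}.

\begin{lem}\label{ident}
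There are vector fields $\Phi$ and $F$ such that
\begin{equation}\label{weq}
 Dw=J-\Phi,\qquad \gev u+\theta=\dv_hJ=\Delta_hw+\dv_h\Phi,
\end{equation}
and $|\Phi_k|\le1$, $|F|\le\theta$, $|\partial_tF_k|\le\partial_t\theta$. Moreover $\Phi-F\to0$ in
distributions as $h\to0$, for every $t$.
\end{lem}
\begin{proof}
Let $h\,p_k^\pm(z,t)$ be the integral of $u(z,s)$ over those $s\le t$ at which $z$ is dry and
$z\pm he_k$ is wet. Consider the edge from $z$ to $z'=z+he_k$. The difference quotient
$D_k(\one_{wet}u)$ equals $j_k$ if both ends are wet or both are dry. It equals $j_k-u(z')/h$ if
only $z$ is wet, and $j_k+u(z)/h$ if only $z'$ is wet. Thus $Dw=J-\Phi$ with
$\Phi_k(z)=p_k^-(z')-p_k^+(z)$. The second identity is the time integral of \eqref{lat}.

Set $F_k=p_k^--p_k^+$. One has $0\le p_k^\pm\le a_k/h\le1$, where $a$ is frozen after time $T(z)$.
Hence $|F|\le\theta$ and $|\Phi_k|\le1$. The bound on $\partial_tF_k$ follows from \eqref{robin}.
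Finally $\Phi_k-F_k=hD_kp_k^-$.
\end{proof}

Let $\eta$ be a cutoff function with compact support in $\Pi$. Multiply \eqref{lat} by $\eta^2u$
and use $(u'-u)(\eta'^2u'-\eta^2u)=(\eta'u'-\eta u)^2-uu'(\eta'-\eta)^2$ on each edge. This gives
\begin{equation}\label{cacc}
 \frac\gev2\frac d{dt}\int\eta^2u^2+\sum_k\int c_k|D_k(\eta u)|^2
 \le\sum_k\int u\,u(\cdot+he_k)\,|D_k\eta|^2 .
\end{equation}
For compact $K\subset\Pi$, $t_*>0$ and $\lambda>0$ it follows that
\begin{equation}\label{energy}
 \int_0^{t_*}\!\!\int_K|j|^2\le C,\qquad
 \sum_k\int_0^{t_*}\!\!\int_Kc_k|D_k\min(u,\lambda)|^2\le C\lambda .
\end{equation}
For the second bound multiply \eqref{lat} by $\eta^2\min(u,\lambda)$. The term containing
$D(\eta^2)$ is at most $C\lambda\int|j|$ over a compact set, which is controlled by the first
bound. On a non-conducting edge both ends are dry, so \eqref{robin} also gives
\begin{equation}\label{bv}
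 |D_ku|\le|j_k|+\partial_t\theta+\partial_t\theta(\cdot+he_k).
\end{equation}

\subsection{The Parabolic Case}
In this subsection $\gev>0$ and $d$ is arbitrary.

\begin{lem}\label{compact}
As $h\to0$, the functions $u$ form a precompact family in $L^1_{loc}(Q)$.
\end{lem}
\begin{proof}
By \eqref{energy}, \eqref{bv} and $0\le\theta\le1$, the spatial gradients are locally bounded as
measures on $Q$. If $\varrho_\delta$ is a spatial mollifier, the local $L^1$ norm of
$u-\varrho_\delta*u$ is therefore at most $C\delta$. For fixed $\delta$, \eqref{lat} shows that
$\varrho_\delta*u$ is locally bounded in $W^{1,1}$ with respect to $(z,t)$.
\end{proof}

The following estimate turns convergence in measure into a uniform upper bound. It needs no
information about the shape of the wet set.

\begin{prop}\label{sup}
Let $\psi\ge0$ be Lipschitz on $Q$, with $\psi\ge M$ outside a compact subset of $Q$. Evaluate
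$\psi$ at the nodes. Then, for small $h$ and with $C=C(\psi,\gev,d,M)$,
\[
 \sup(u-\psi)_+\le C\,\bigl|\{u>\psi\}\bigr|^{1/(2d+2)} ,
\]
where $|\cdot|$ is Lebesgue measure on $Q$.
\end{prop}
\begin{proof}
For $l\ge0$ let $v=(u-\psi-l)_+$ and $\phi(l)=|\{v>0\}|$. Multiply \eqref{lat} by $v$. One has
$v\,\partial_tu=\frac12\partial_tv^2+v\,\partial_t\psi$ and
$D_ku\,D_kv\ge|D_kv|^2-|D_k\psi||D_kv|$. By \eqref{robin} and $u\ge v$, also
$v\,\partial_t\theta\ge h^{-1}\one_{fr}v^2$. Since $v\le M$,
\begin{equation}\label{dg}
 \sup_t\int v^2+\iint\Bigl(\sum_kc_k|D_kv|^2+h^{-1}\one_{fr}v^2+v^2\Bigr)\le C\phi(l).
\end{equation}
At an end of a non-conducting edge, $v$ vanishes unless that end is a front node. The Sobolev
inequality for the $BV$ function $v^2$ therefore gives
\[
 \Bigl(\int v^{\frac{2d}{d-1}}\Bigr)^{\frac{d-1}d}\le C\int|D(v^2)|
 \le C\int\Bigl(\sum_kc_k|D_kv|^2+v^2+h^{-1}\one_{fr}v^2\Bigr).
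\]
By H\"older's inequality and \eqref{dg},
\[
 \iint v^{2+2/d}\le\sup_t\Bigl(\int v^2\Bigr)^{1/d}
 \int\Bigl(\int v^{\frac{2d}{d-1}}\Bigr)^{\frac{d-1}d}dt\le C\phi(l)^{1+1/d}.
\]
Hence $(l'-l)^{2+2/d}\phi(l')\le C\phi(l)^{1+1/d}$ for $l'>l$, and (A) applies. The resulting bound
holds everywhere because $u$ is continuous in $t$.
\end{proof}

\subsection{The Elliptic Case in the Plane}
In this subsection $\gev=0$ and $d=2$. Points range over a compact subset of $\Pi$ and times over
a bounded interval. Radii satisfy $h\le\rho\le\rho_0$. The constants, and the small number
$\rho_0$, may depend on this set, this interval and $M$. The closed $\ell^\infty$ ball of radius
$\rho$ about $z$ is called a square and is denoted by $S_\rho(z)$.

The maximum principle takes the following form at each time.
\begin{itemize}
\item[(MP)] If $u(z)>\lambda\ge0$, then $z$ is joined to $\Gamma_0$ by a path of conducting edges
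along which $u>\lambda$.
\end{itemize}
Otherwise, sum \eqref{lat} over one period of the component of $\{u>\lambda\}$ which contains $z$,
components being taken with respect to conducting edges. Some conducting edge leaves this
component, and $u$ decreases strictly along every such edge. The sum of $\dv_hj$ is then negative,
whereas $\partial_t\theta\ge0$.

For a node $z$ and a time $t$ let
\[
 X(\rho)=\int_0^t\max_{S_\rho(z)}u\,ds,\qquad I(\rho)=\int_0^t\!\!\int_{S_\rho(z)}u .
\]
Use \eqref{cacc} with $\eta=1$ on $S_{2\rho}$ and $\eta=0$ off $S_{3\rho}$. It gives
$\int_{S_\rho}|j|\le C(\int_{S_{4\rho}}u^2)^{1/2}$ at each time, and hence
\begin{equation}\label{flux}
 \int_0^t\!\!\int_{S_\rho}|j|\le C\bigl(X(4\rho)\,I(4\rho)\bigr)^{1/2}.
\end{equation}

\begin{lem}\label{dose}
For every node $z$,
\begin{equation}\label{harnack}
 \max_{S_\rho(z)}w(\cdot,t)\le C\bigl(\rho+w(z,t)\bigr)\qquad\text{and}\qquad
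 X(\rho)\le C\bigl(\rho+w(z,t)\bigr).
\end{equation}
\end{lem}
\begin{proof}
On $S_{2\rho}$ the function $\theta$ is the divergence of a bounded field, obtained by summing it
in one direction. By \eqref{weq}, $\Delta_hw=\dv_h\Psi$ on $S_{2\rho}$, where $|\Psi|\le C$ and
$\Psi$ is supported on the edges meeting $S_{2\rho}$. By (B), the potential $q$ of $\dv_h\Psi$
satisfies $|q|\le C\rho$ on $S_{3\rho}$. The function $w-q+C\rho$ is non-negative on $S_{3\rho}$
and harmonic on $S_{2\rho}$. Harnack's inequality gives the first estimate.

Set $b=\rho+w(z,t)$. By the first estimate and \eqref{wu}, $I(8\rho)\le C\rho^2b$. Let
$\rho'\in[\rho,2\rho]$ be a multiple of $h$. By (MP), the maximum of $u$ on $S_\rho$ is at most its
maximum on the closed lattice path $\partial S_{\rho'}$. The latter is at most the mean of $u$ on
this path plus its total variation along it. Averaging over $\rho'$ gives
\[
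 \max_{S_\rho}u\le\frac C{\rho^2}\int_{S_{2\rho}}u+\frac C\rho\int_{S_{2\rho}}|Du| .
\]
Integrate in time and use \eqref{bv} and \eqref{flux}. The result is
$X(\rho)\le Cb+C(bX(8\rho))^{1/2}$. The quotient $\mathcal X(\rho)=X(\rho)/(\rho+w(z,t))$ thus
satisfies $\mathcal X(\rho)\le C(1+\mathcal X(8\rho)^{1/2})$. It is bounded for $\rho\ge\rho_0/8$
because $u\le M$. It is therefore bounded for all $\rho$.
\end{proof}

The next result is the isodiametric inequality mentioned in the introduction.

\begin{prop}\label{iso}
Let $E$ be a set of nodes which are active at time $t$. Assume that $E$ is connected by conducting
edges and is contained in a square of radius $\rho_0$. Let $N$ be the number of conducting edges
with exactly one end in $E$. Then
\[
 \diam E\le C\,hN .
\]
\end{prop}
\begin{proof}
It may be assumed that $hN\le\rho_0$. Let $\widehat E$ be the union of $E$ and the finite
components of its complement in $h\bbz^2$. The set $\widehat E$ and its complement are connected.
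The edges between them are therefore dual to a simple closed path. Each of these edges has an end
in $E$, so at most $N$ of them conduct at time $t$. If all of them conduct, then
$\diam E\le ChN$.

Otherwise the conducting ones form arcs of the closed path, with $N_i$ edges each and
$\sum N_i\le N$. Each arc is followed by a non-conducting edge. Let $z_i$ be an end of that edge.
Then $w(z_i,t)=0$, and all ends of edges of the arc lie in $S_{N_ih}(z_i)$. By Lemma \ref{dose},
\begin{equation}\label{mi}
 \int_0^tm_i(s)\,ds\le CN_ih,\qquad\text{where } m_i(s)=\max_{S_{N_ih}(z_i)}u(\cdot,s).
\end{equation}

A growing family of disjoint squares is now defined for $0\le s\le t$. It starts from the squares
$S_{(N_i+2)h}(z_i)$. Whenever two squares meet, they are replaced by one square which contains both
and whose radius is at most the sum of their radii. Between such mergers each square keeps its
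center. Its radius grows at the rate $\sqrt2\sum m_i(s)$, where the sum extends over the initial
squares which it contains. By \eqref{mi}, the sum of the radii at time $t$ is at most $ChN$. Call
the $\ell^\infty$ distance from a node to the complement of the squares its \emph{depth}. Depths do
not decrease, and all ends of edges of the arcs have depth at least $2h$.

It is claimed that every $z\in\widehat E$ with $T(z)\le t$ has depth at least $2h$ at time $T(z)$.
Assume this for all nodes of $\widehat E$ with smaller wetting time, and let $s<T(z)$. Consider an
edge which conducts at time $s$ and has an end in $\widehat E$. Either it belongs to an arc, or it
has a wet end in $\widehat E$. In both cases its two ends lie in the same square. A path given by
(MP) which starts at $z$ thus stays in one square until it leaves $\widehat E$ through an arc.
Consequently, whenever $z$ lies in a square at time $s$, the radius of this square grows at a rate
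of at least $\sqrt2\,u(z,s)$.

Let $z'$ be the neighbor in \eqref{pred}. If $z'\notin\widehat E$, then $z$ is an end of an edge of
an arc, and the claim holds. If $z'\in\widehat E$, then $z$ has depth at least $h$ at time $T(z')$.
By \eqref{pred} its depth increases by at least $h$ before time $T(z)$. This proves the claim.

By the claim, every edge which conducts at time $t$ and has an end in $E$ lies in one square.
Since $E$ is connected, it is contained in a single square.
\end{proof}

\begin{cor}\label{supell}
At each time and for each $\lambda\ge0$,
\[
 \max_{S_\rho}(u-\lambda)_+\le\frac C\rho\int_{S_{5\rho}}|j|
 +\frac C{\rho^2}\int_{S_{5\rho}}(u-\lambda)_+ .
\]
\end{cor}
\begin{proof}
Let $v=(u-\lambda)_+$. Choose $0\le\eta\le1$ with $\eta=1$ on $S_{3\rho}$, $\eta=0$ off
$S_{4\rho}$ and $|D_k\eta|\le1/\rho$. For $0<\sigma<\max_{S_\rho}v$ consider the component of
$\{\eta v>\sigma\}$ which contains a point where this maximum is attained. By (MP) its diameter is
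at least $\rho$. By Proposition \ref{iso}, $\eta v$ crosses the level $\sigma$ on at least
$\rho/(Ch)$ conducting edges. Integration over $\sigma$ gives
$\rho\max_{S_\rho}v\le C\sum_k\int c_k|D_k(\eta v)|$, and the assertion follows.
\end{proof}

\section{The Hamilton--Jacobi Equation}
In this section $\gev\ge0$ and $d$ are arbitrary. The rule \eqref{fmm} is a monotone
discretization of \eqref{eik}. Only the following consequence is needed.

\begin{lem}\label{mono}
Let $\varphi\in C^1$, and let $z$ be a node in a fixed compact subset of $\Pi$ with $T(z)<\infty$.
Let $\sigma$ be absolutely continuous, with $u(z,s)\le\sigma'(s)$ for a.e.\
$s\in(\min_k\tau_k(z),T(z))$. Assume that
\[
 \sigma(T(z))-\varphi(z)\le\sigma(T(z'))-\varphi(z')
\]
for all neighbors $z'$ with $T(z')<T(z)$. Then $|\nabla\varphi(z)|\ge1-o(1)$ as $h\to0$, where
$o(1)$ depends only on $\varphi$ and the compact set.
\end{lem}
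\begin{proof}
If $\tau_k\ge T(z)$, then $a_k(z,T(z))=0$. Otherwise $\tau_k=T(z')$ for a neighbor $z'=z\pm he_k$,
and
\[
 a_k(z,T(z))\le\sigma(T(z))-\sigma(T(z'))\le\varphi(z)-\varphi(z')
 \le h|\partial_k\varphi(z)|+o(h).
\]
It remains to use $|a(z,T(z))|=h$.
\end{proof}

\begin{lem}\label{speed}
Let $B=B_\rho(z_0)$ have compact closure in $\Pi$, and let $s<t$. Suppose that, along a sequence
$h\to0$, no node of $B$ is wet at time $s$, while some nodes $z_h\to z_0$ are wet at time $t$. Then
\[
 \liminf_{h\to0}\int_s^t\max_Bu\,d\tau\ge\rho .
\]
\end{lem}
\begin{proof}
Let $\sigma(r)=\int_s^r\max_Bu\,d\tau$. For small $\delta>0$ choose $\varphi\in C^1$ with
$|\nabla\varphi|\le1-\delta$, $\varphi(z_0)\ge(1-2\delta)\rho$ and $\varphi\le0$ near
$\partial B$. Minimize $\sigma(T)-\varphi$ over the nodes of $B$ which are wet at time $t$. By
Lemma \ref{mono}, for small $h$ a minimizer must have a neighbor outside $B$. The minimum is then
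non-negative, so $\sigma(t)\ge\varphi(z_h)$. Let $h\to0$ and then $\delta\to0$.
\end{proof}

\section{Existence Results}
From now on lattice quantities carry the index $h$. By \eqref{energy} there is a sequence
$h\to0$ along which
\[
 (u_h,\theta_h,F_h)\rightharpoonup(u,\chi,F)\ \text{ weakly-$*$ in }L^\infty(Q),\qquad
 (j_h,|j_h|)\rightharpoonup(j,\Lambda)\ \text{ in }L^2_{loc}(\Pi\times[0,\infty)).
\]
Define $w$, $\Omega$ and $T$ from $u$ as in Section 2, and let $J=\int_0^tj\,ds$. Along this
sequence define the half-relaxed limit, as in \cite{BS}, by
\[
 \uT(z)=\liminf_{h\to0,\ z_h\to z}T_h(z_h).
\]
It is lower semicontinuous, and it is positive in $\Pi$ by Lemma \ref{exist}.

\begin{prop}\label{limit}
Let $\gev\ge0$. The pair $(u,\chi)$ satisfies (W1)--(W3), except possibly for the requirement that
$\chi=0$ outside $\overline\Omega$. Moreover $\Lambda=0$ a.e.\ outside $\Omega$, $\uT\le T_*$, and
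$\chi=0$ a.e.\ on $\{t<\uT(z)\}$. For every $t$, $w_h(\cdot,t)\to w(\cdot,t)$ in $L^1_{loc}(\Pi)$.
\end{prop}
\begin{proof}
By \eqref{weq} and \eqref{energy}, $w_h(\cdot,t)$ is locally bounded in $BV$. Together with
\eqref{wu} this gives the last assertion. Passing to the limit in Lemma \ref{ident} yields
\[
 \chi+\gev u=\dv J,\qquad \nabla w=J-F,\qquad |F|\le\chi,\qquad |\partial_tF_k|\le\partial_t\chi .
\]
Since $w_h(1-\theta_h)=0$, one has $\chi=1$ a.e.\ in $\Omega$.

Let $\varphi\in C_c^\infty(\bbr^d)$ be odd in $y$. Summation by parts in \eqref{weq} gives in the
limit, for a.e.\ $t$,
\[
 \int_\Pi(\gev u+\chi)\varphi=\int_\Pi(w\Delta\varphi-F\cdot\nabla\varphi)
 +t\int_{\Gamma_0}g\,\partial_y\varphi .
\]
Let $P$ be the Poisson integral of $g$. The identity says that the odd extension of $w-tP$ has
Laplacian $f_0+\dv f$ in $\bbr^d$, with $f_0$ and $f$ bounded. This extension is therefore locally
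H\"older continuous, uniformly for bounded $t$, and it vanishes on $\Gamma_0$. Since $w$ is
Lipschitz in $t$, it is continuous on $\overline Q$ and equals $tg$ on $\Gamma_0$.

In the open set $\Omega$ one has $\partial_t\chi=0$, hence $\partial_tF=0$ and $\nabla u=j$. Let
now $E\subset\{u=0\}$ be measurable, with compact closure in $Q$. The functions $u_h$ and
$u_h(\cdot+he_k)$ are non-negative and tend weakly to zero on $E$, so they tend to zero in
$L^1(E)$. Where both are at most $\lambda$, one has $j_{h,k}=c_kD_k\min(u_h,\lambda)$. The rest of
$E$ has measure tending to zero. By \eqref{energy}, $\int_E\Lambda\le C\sqrt\lambda$ for every
$\lambda>0$. Thus $\Lambda$ and $j$ vanish a.e.\ on $\{u=0\}$, and in particular a.e.\ outside
$\Omega$.

If $w(z,t)>0$, there are nodes $z_h\to z$ with $w_h(z_h,t)>0$, and these are wet at time $t$. Hence
$\uT\le T$ and so $\uT\le T_*$. On a compact subset of $\{t<\uT\}$ no node is active for small
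$h$, so that $\chi=0$ there.
\end{proof}

\begin{thm}\label{main1}
Let $\gev>0$ and $n\ge1$, and let $g\in\BUC(\bbr^n)$ be positive. Then
\eqref{f1}--\eqref{f5} has a weak solution which is defined for all $t>0$.
\end{thm}
\begin{proof}
By Lemma \ref{compact}, $u_h\to u$ in $L^1_{loc}(Q)$. Let $(z_0,t_0)\in Q$ and
$\lambda>u^*(z_0,t_0)$. Choose $\lambda'<\lambda$ and a ball $\mathcal B$ about $(z_0,t_0)$ in
which $u\le\lambda'$ a.e. Choose a Lipschitz function $\psi\ge\lambda$ which equals $\lambda$ near
$(z_0,t_0)$ and is at least $M$ outside a compact subset of $\mathcal B$. Then
$|\{u_h>\psi\}|\to0$. Proposition \ref{sup} shows that
\begin{equation}\label{relaxed}
 \limsup_{h\to0,\ (z,t)\to(z_0,t_0)}u_h(z,t)\le u^*(z_0,t_0).
\end{equation}

Next (W4) is proved with $\uT$ in place of $T_*$. Let $\uT-\varphi$ have a local minimum at
$z_0\in\Pi$, with $t_0=\uT(z_0)<\infty$. After subtracting $|z-z_0|^2$ from $\varphi$, the minimum
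is strict. Along a subsequence, $T_h-\varphi$ then has local minima at nodes $z_h\to z_0$ with
$T_h(z_h)\to t_0$. The neighbors of $z_h$ have wetting times of at least $T_h(z_h)-Ch$. Let
$\lambda>u^*(z_0,t_0)$. By \eqref{relaxed}, Lemma \ref{mono} applies with $\sigma(s)=\lambda s$ and
the test function $\lambda\varphi$. It gives $\lambda|\nabla\varphi(z_0)|\ge1$, and hence
\begin{equation}\label{visc}
 u^*(z_0,t_0)\,|\nabla\varphi(z_0)|\ge1 .
\end{equation}

It remains to show that $\uT=T_*$. Suppose that $\uT(z_0)<t_1<T_*(z_0)$. Then $T>t_1$ on a closed
ball $B\subset\Pi$ about $z_0$, so $u^*=0$ in the interior of $B\times(0,t_1)$. For large $A$ the
function $\uT+A|z-z_0|^2$ attains its minimum over $B$ at an interior point, and $\uT<t_1$ at that
point. This contradicts \eqref{visc}.

Thus $\uT=T_*$ and (W4) holds. Since $Q\setminus\overline\Omega=\{t<T_*\}$, Proposition
\ref{limit} gives the remaining conditions.
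\end{proof}

\begin{rem}
A classical solution on $[0,t_1]$, such as that of \cite{G06}, has a global weak continuation.
Start the lattice system at time $t_1$, declaring the nodes of $\Omega_{t_1}$ wet and giving them
the values $u(\cdot,t_1)$. The arguments above apply to the increments of $w$, $J$, $F$ and $\chi$
after time $t_1$, and give (W4) outside $\overline{\Omega_{t_1}}$. On $\overline{\Omega_{t_1}}$,
(W4) follows from \eqref{eik}. At points of $\Gamma_{t_1}$ only the derivative along the inner
normal is needed for this.
\end{rem}

\begin{thm}\label{main2}
Let $\gev=0$ and $n=1$, and let $g\in\BUC(\bbr)$ be positive. Then \eqref{f1}--\eqref{f5} has a
sharp solution which is defined for all $t>0$. It has the following additional property. For
compact $K\subset\Pi$ and $t_*>0$ there are $c,\rho_1>0$ such that $\Omega_t\cap B_\rho(z)$
contains a disc of radius $c\rho$ whenever $t\le t_*$, $z\in K\cap\overline{\Omega_t}$ and
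$\rho\le\rho_1$. In particular $\partial\Omega_t$ has measure zero for every $t$.
\end{thm}
\begin{proof}
By Lemma \ref{ident}, $\theta_h(\cdot,t)$ and $F_h(\cdot,t)$ converge weakly for every $t$. These
limits are taken as representatives of $\chi$ and $F$. The conclusions of Proposition \ref{limit}
about $\chi$ and $F$ then hold at every time, by the same proof. For any $z$ and $t$ there are
nodes $z_h\to z$ with $\limsup w_h(z_h,t)\le w(z,t)$. Hence \eqref{harnack} gives
\begin{equation}\label{upper}
 \max_{S_\rho(z)}w(\cdot,t)\le C\bigl(\rho+w(z,t)\bigr).
\end{equation}

\emph{Step 1. Non-degeneracy.} It is claimed that, for small $\rho$,
\begin{equation}\label{nondeg}
 \max_{S_\rho(z)}w(\cdot,t)\ge c\rho\qquad\text{whenever }\uT(z)\le t .
\end{equation}
Let $t'>t$ and let $b$ be the maximum of $w(\cdot,t')$ on $S_{41\rho}(z)$. Along a subsequence
there are nodes $z_h\to z$ which are wet at time $t'$. Form $X$ and $I$ with center $z_h$ and time
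$t'$. Lemma \ref{speed} with $s=0$ gives $\liminf X(2\rho)\ge\rho$. One also has
$\limsup I(40\rho)\le C\rho^2b$. Applying \eqref{harnack} at nodes tending to $z$ where
$w_h\le b+o(1)$, one obtains $\limsup X(40\rho)\le C(\rho+b)$. By Corollary \ref{supell} with
$\lambda=0$ and by \eqref{flux},
\[
 X(2\rho)\le C\rho^{-1}\bigl(X(40\rho)I(40\rho)\bigr)^{1/2}+C\rho^{-2}I(10\rho).
\]
Therefore $\rho\le C((\rho+b)b)^{1/2}+Cb$, which implies $b\ge c\rho$. Letting $t'\downarrow t$ and
renaming $\rho$ proves \eqref{nondeg}.

By \eqref{upper}, $w(\cdot,t)$ has no zero within a distance $c'\rho$ of a point where it is at
least $c\rho$. Thus $\{\uT\le t\}=\overline{\Omega_t}\cap\Pi$, and the discs in the statement
exist. No point of $\partial\Omega_t\cap\Pi$ is then a density point of $\partial\Omega_t$, so this
set has measure zero. Proposition \ref{limit} now gives $\chi(\cdot,t)=\one_{\Omega_t}$, (W1) and
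(W2).

One has $|F(t)|\le\chi(t)$ and $|F_k(t)-F_k(s)|\le\chi(t)-\chi(s)$ for $s<t$. Hence there is a
vector field $\nu$ on $\{T<\infty\}$, with $|\nu|\le1$, such that
$F(\cdot,t)=\one_{\Omega_t}\nu$ for every $t$. It remains to prove that $|\nu|=1$ a.e.

\emph{Step 2. Blow-up at a typical point.} Let $\Lambda_q(z)=\int_0^q\Lambda(z,s)\,ds$. Almost
every $z_0$ with $t_0=T(z_0)<\infty$ is a Lebesgue point of $\nu$ and of all $\Lambda_q$ with
rational $q$. Since $\Lambda=0$ outside $\Omega$, almost every such point also satisfies
$\Lambda_q(z_0)\to0$ as $q\downarrow t_0$. Fix a point with these properties. Since
$\Lambda_{t_0}\le\Lambda_q$ for $q>t_0$,
\begin{equation}\label{small}
 r^{-2}\int_{S_r(z_0)}\Lambda_{t_0}\to0\qquad\text{as }r\to0 .
\end{equation}

Let $\nu_0=\nu(z_0)$ and $W_r(\zeta,s)=w(z_0+r\zeta,s)/r$ for $s\le t_0$. Since $w(z_0,t_0)=0$,
\eqref{upper} gives $0\le W_r\le C|\zeta|$. The equation $\Delta w=\chi-\dv F$ shows that the
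functions $W_r(\cdot,s)$ are locally equicontinuous. By \eqref{small} and
$|J(\cdot,s)|\le\Lambda_{t_0}$,
\[
 \nabla W_r(\cdot,s)+\one_{\{W_r(\cdot,s)>0\}}\,\nu_0\to0\qquad\text{in }L^1_{loc}(\bbr^2),
\]
uniformly in $s\le t_0$. Let $W$ be a locally uniform limit of $W_r(\cdot,s_r)$ for some
$s_r\le t_0$. Then $\nabla W=-\nu_0$ on $\{W>0\}$, $\nabla W=0$ a.e.\ on $\{W=0\}$, and $W(0)=0$.
Hence $W=0$ or $W=(-\beta-\nu_0\cdot\zeta)_+$ with $\beta\ge0$.

For $s_r=t_0$, \eqref{nondeg} at $z_0$ forces $\nu_0\ne0$ and $\beta=0$. Write $\mu=|\nu_0|$,
$e=\nu_0/\mu$ and $\xi=\zeta\cdot e$. Then $W_r(\cdot,t_0)\to\mu(-\xi)_+$. Fix
$\delta\in(0,1/4)$. For small $r$, continuity in time provides $s_r\in(0,t_0)$ with
$W_r(-e,s_r)=\mu(1-\delta)$. It follows that
\begin{equation}\label{ramp}
 W_r(\cdot,s_r)\to\mu(-\xi-\delta)_+ .
\end{equation}

\emph{Step 3. The speed of the front.} Let $0<\delta'<\delta$ and let $r$ be small. By
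\eqref{ramp} and \eqref{nondeg}, $\uT>s_r$ on the closure of $B=B_{\delta'r}(z_0)$. For small $h$
no node of $B$ is therefore wet at time $s_r$. For every $t'>t_0$ some nodes tending to $z_0$ are
wet at time $t'$. Lemma \ref{speed} and $u_h\le M$ give
\begin{equation}\label{lowerspeed}
 \liminf_{h\to0}\int_{s_r}^{t_0}\max_Bu_h\,ds\ge\delta'r .
\end{equation}

Let $H_r=z_0+r\,(S_6(0)\cap\{\xi\le-2\delta\})$. By \eqref{ramp}, $w(\cdot,s_r)>0$ on this compact
convex set. For small $h$ all nodes close to $H_r$ are wet at time $s_r$. Indeed, by
\eqref{harnack}, $w(\cdot,s_r)$ vanishes at any limit of nodes which are dry at that time. Let
$\lambda_h(s)$ be the mean of $u_h(\cdot,s)$ over $H_r$. For $s\ge s_r$ the Poincar\'e inequality
gives
\[
 \int_{H_r}|u_h-\lambda_h|\le Cr\int_{S_{7r}(z_0)}|j_h| ,
\]
with $C$ independent of $\delta$. Apply Corollary \ref{supell} with $\rho=r$, $\lambda=\lambda_h(s)$
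and center at a node nearest to $z_0$. This yields
\[
 \max_Bu_h\le\lambda_h+\frac Cr\int_{S_{7r}(z_0)}|j_h|
 +\frac C{r^2}\int_{S_{6r}(z_0)\setminus H_r}u_h .
\]
Integrate over $(s_r,t_0)$, let $h\to0$, divide by $r$, and let $r\to0$. The term with $j_h$
disappears by \eqref{small}. The difference $W_r(\cdot,t_0)-W_r(\cdot,s_r)$ tends to a function
which takes values in $[0,\mu\delta]$ and vanishes for $\xi\ge0$. The first term therefore
contributes at most $\mu\delta$, and the last at most $C\mu\delta^2$. With \eqref{lowerspeed},
\[
 \delta'\le\mu\delta(1+C\delta).
\]
Letting $\delta'\uparrow\delta$ and then $\delta\to0$ gives $\mu\ge1$.
\end{proof}

\begin{rem}
Differentiating $\nabla w=J-\chi\nu$ in time gives $\nabla u=j-\nu\,\partial_t\chi$ with
$|\nu|=1$. The extension of $u$ by zero thus has a spatial gradient which is a measure, and the
total variation of its singular part $\nabla^su$ is exactly $\partial_t\chi$. With (W2) this gives
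$\dv j=\partial_t\chi=|\nabla^su|$. These are the conditions $-\partial_\nu u=V=u$, written as
identities between measures on the front.
\end{rem}

\section{Large Time Behavior}
In this section $\gev>0$ and $n$ is arbitrary. By (W1)--(W3), every weak solution satisfies
\begin{equation}\label{obst}
 \gev w_t-\Delta w+\chi=\dv F,\qquad |F|\le\chi\le1,\qquad \chi=1\text{ on }\{w>0\}.
\end{equation}
For $F=0$ this is the obstacle problem which describes the classical one phase Stefan problem
\cite{Du,Fr}. It has a unique continuous solution $w^0\ge0$ with $w^0=tg$ on $\Gamma_0$ and
$w^0\le Mt$. One has $0\le w^0_t\le M$, and the corresponding phase function is
$\chi^0=\one_{\{w^0>0\}}$.

For constant data $\bar g>0$ this solution is Neumann's. Let $\alpha>0$ be determined by
\begin{equation}\label{alpha}
 \bar g=\frac\alpha2\int_0^\alpha e^{\gev(\alpha^2-\sigma^2)/4}\,d\sigma .
\end{equation}
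The phase is then $\{y<\alpha\sqrt t\}$, with indicator function $\chi_N$. The solution is
$w_N=tW_N(y/\sqrt t)$, where $W_N$ is continuous and non-increasing with $W_N(0)=\bar g$. Since
$\partial_y^2w_N\ge1$ in the phase, $w_N\ge\frac12(\alpha\sqrt t-y)_+^2$.

\begin{thm}\label{fick}
Let $(u,\chi)$ be any weak solution.
\begin{itemize}
\item[(i)] One has $|w-w^0|\le C_d\sqrt{t/\gev}$ in $Q$, where $C_d$ depends only on $d$.
\item[(ii)] Let $g$ be periodic with mean $\bar g$, and let $\alpha$ be given by \eqref{alpha}.
There is $C=C(g,\gev,d)$ such that, for a.e.\ $t\ge1$,
\[
 \{0<y<\alpha\sqrt t-Ct^{1/4}\}\subset\Omega_t
 \qquad\text{and}\qquad
 \frac1{|B_R|}\int_{B_R(z)}\chi(\cdot,t)\le\frac{C\sqrt t}{R^2}
\]
whenever $B_{2R}(z)\subset\{y>\alpha\sqrt t\}$.
\end{itemize}
\end{thm}
\begin{proof}
For a bounded field $G$ let $p_G$ be the solution of $\gev p_t-\Delta p=\dv G$ with zero initial
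and boundary values which is given by the Dirichlet heat kernel of $\Pi$. The gradient of this
kernel at time $s$ has $L^1$ norm at most $Cs^{-1/2}$. Hence $p_G$ is continuous and
$|p_G|\le C\|G\|_\infty\sqrt{t/\gev}$.

(i) Fix $t_1$ and let $\delta$ be the supremum of $|p_F|$ for $t\le t_1$. The function
$v=w-w^0-p_F$ satisfies $\gev v_t-\Delta v=\chi^0-\chi$ and vanishes on the parabolic boundary.
Where $v>\delta$ one has $w>0$, hence $\chi=1\ge\chi^0$. By (C), $v\le\delta$. In the same way
$v\ge-\delta$, and so $|w-w^0|\le2\delta$.

(ii) Let $m=\min g>0$. The Poisson integral $P$ of $g$ satisfies $P\ge m$ and
$|P-\bar g|\le Ce^{-cy}$. Set $Z=w_N+t(P-\bar g)$, and choose $\xi_1\in(0,\alpha)$ with
$W_N(\xi_1)\ge\bar g-m/2$. There is a constant $b$ such that, for all $t>0$,
\begin{equation}\label{Z}
 Z\ge mt/2\ \text{ for }y\le\xi_1\sqrt t,\qquad |Z-w_N|\le b\ \text{ for }y\ge\xi_1\sqrt t .
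\end{equation}
In particular $Z\ge-b$ everywhere, and $\chi_N=1$ where $Z>b$.

Let $G=F+\gev e_d\int_y^\infty(P-\bar g)\,dy'$, which is bounded. The function $v=w-Z-p_G$
satisfies $\gev v_t-\Delta v=\chi_N-\chi$ and vanishes on the parabolic boundary. Let $\delta$ be
the supremum of $|p_G|$ for $t\le t_1$. Where $v>\delta+b$ one has $w>0$ and so $\chi=1$. Where
$v<-\delta-b$ one has $Z>b$ and so $\chi_N=1$. By (C), $|v|\le\delta+b$. Thus
$|w-Z|\le C\sqrt t$ for $t\ge1$. The inclusion follows from \eqref{Z} and the lower bound on $w_N$.

It also follows that $w\le C\sqrt t$ for $y>\alpha\sqrt t$. For a.e.\ $t$, \eqref{obst} and
$w_t\ge0$ give $\chi\le\Delta w+\dv F$. Test this with $\eta^2$, where $\eta$ is a standard cutoff
function between $B_R(z)$ and $B_{2R}(z)$. Using $|F|\le\chi$,
\[
 \int\chi\eta^2\le C\sqrt t\,R^{d-2}+2\int\chi\eta|\nabla\eta|
 \le C(\sqrt t+1)R^{d-2}+\frac12\int\chi\eta^2 .
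\]
This is the second assertion.
\end{proof}

\begin{rem}
If \eqref{f4} is replaced by $\kappa V=u$, scaling turns (i) into
$|w-w^0|\le C_d\,\kappa\sqrt{t/\gev}$. The vanishing kinetic undercooling limit therefore holds
through all singularities, with rate $O(\kappa)$ for the Duvaut transform.
\end{rem}

The last result shows that a formulation in terms of a graph $y=s(t,x)$ cannot be global.

\begin{thm}\label{graph}
Let $g_0\ge0$ be a smooth function on $\bbr$, supported in $[-1,1]$ and not identically zero. Set
$g_L(x)=g_0(x_1/L)+1/L$. There is $t_1>0$ such that, for all large $L$, no weak solution with data
$g_L$ has $\chi$ non-increasing in $y$ on $\Pi\times(0,L^2t_1)$. In particular the classical
solution of \cite{G06} with these data cannot be continued as a graph beyond the time $L^2t_1$.
\end{thm}
\begin{proof}
Let $w^0$ be the solution of the classical Stefan problem with data $g_0(x_1)$, and let
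$M_0=\max g_0$. It depends only on $(x_1,y,t)$ and is regarded as a function on a half plane.
Comparison with Neumann solutions in the variables $y$ and $\pm x_1-1$ shows that $w^0(\cdot,t)$ has
compact support.

Let $f=\Delta w^0=\chi^0+\gev w^0_t$, so that $0\le f\le1+\gev M_0$. Green's formula with the
harmonic functions $y$ and $y^3-3x_1^2y$ gives, for a.e.\ $t$,
\[
 \int fy=t\int g_0,\qquad \int fy^3\le3\int fx_1^2y .
\]
Suppose that $w^0(\cdot,t)$ is supported in $\{|x_1|\le1\}$. Splitting the first integral at $y=2$
gives $\int fy\le4(1+\gev M_0)+\frac34\int fy$. This is impossible for large $t$. Choose $t_1$ so
that the support is not contained in $\{|x_1|\le1\}$ for any $t\ge t_1/2$.

Suppose now that the theorem fails along a sequence $L\to\infty$. The rescaled functions
$w_L=L^{-2}w(Lz,L^2t)$ satisfy \eqref{obst} with $F$ bounded by $1/L$, and their boundary values
are $t(g_0+1/L)$. The proof of Theorem \ref{fick}(i) gives $|w_L-w^0|\le C/L$ for $t\le t_1$. The
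equation then shows that the rescaled phase functions converge to $\chi^0$ in distributions. Hence
$\chi^0(\cdot,t)$ is non-increasing in $y$ for a.e.\ $t<t_1$.

Fix such a time $t>t_1/2$, at which also $\Delta w^0\ge\chi^0$. Let $b$ be the supremum of $x_1$ on
$\{w^0>0\}$. After a reflection it may be assumed that $b>1$. By monotonicity in $y$, the point
$(b,0)$ lies in the closure of $\{w^0>0\}$. Let $X=b-x_1$ and $r^2=X^2+y^2$, and let $B_\rho$ denote
discs about $(b,0)$. Near this point $w^0$ vanishes on $\{X\le0\}$ and on $\{y=0\}$, and its
extension by zero is subharmonic. Comparison with a harmonic function in the quarter disc gives
$w^0\le AXy$ in $B_{2r_0}\cap\{X,y>0\}$, for some $A$ and $r_0>0$.

The function $Xy/r^4$ is harmonic and vanishes on the sides of the quadrant. Multiply it by a
radial cutoff function which equals $1$ for $\rho\le r\le r_0$ and is supported in
$\rho/2\le r\le2r_0$. Test $\Delta w^0\ge\chi^0$ with the product. Since $w^0\le AXy$, the terms
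produced by the cutoff are bounded independently of $\rho$. Therefore
\begin{equation}\label{finite}
 \int_{B_{r_0}}\chi^0\,\frac{Xy}{r^4}<\infty .
\end{equation}

On the other hand, the usual non-degeneracy argument for the obstacle problem \cite{Fr} applies.
If $w^0(z_1)>0$, then $w^0-|z-z_1|^2/4$ is subharmonic in $\{w^0>0\}$ and positive at $z_1$. The
maximum principle and $z_1\to(b,0)$ give $\sup_{B_\rho}w^0\ge\rho^2/4$. By the mean value
inequality,
\[
 c\rho^4\le\int_{B_{2\rho}}w^0\le A\int_{B_{2\rho}}\chi^0Xy
 \le16A\rho^4\int_{B_{2\rho}}\chi^0\,\frac{Xy}{r^4}.
\]
As $\rho\to0$ this contradicts \eqref{finite}. Only the time interval $(0,L^2t_1)$ has been used,
so the last assertion follows from Remark \ref{consist}.
\end{proof}

\begin{rem}\label{open}
Several questions remain open. Uniqueness is not proved for weak or for sharp solutions, even while
a classical solution exists. For $\gev>0$ it is not shown that $\partial\Omega$ has measure zero or
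that equality holds in (W3), because the proof of Proposition \ref{iso} uses both planarity and the
elliptic maximum principle. For $\gev=0$ the viscosity inequality (W4) is not established, because
the approximations converge only weakly in time. Equality in (W3) takes its place in Theorem
\ref{main2}.
\end{rem}

\end{document}
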